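# Binomial edge ideals of accessible graphs are Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Bolognini, Macchia and Strazzanti that the binomial edge ideal of a graph is Cohen–Macaulay if and only if the graph is accessible. This classifies Cohen–Macaulay binomial edge ideals combinatorially and shows that the property does not depend on the field. We prove that it is also equivalent to strong unmixedness, and to vertex decomposability of the multigraded generic initial complex. As applications, we show that in every positive characteristic a Cohen–Macaulay binomial edge ideal is F-pure exactly when its graph is weakly closed, and that deciding Cohen–Macaulayness is coNP-complete.

## 1. Introduction

Let $G$ be a finite simple graph on $[n]$, let $\Bbbk$ be a field, and put $R=\Bbbk[x_1,\dots,x_n,y_1,\dots,y_n]$. The *binomial edge ideal* of $G$, introduced in [HHHKR, Oh], is
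$$J_G=(f_{ij}=x_iy_j-x_jy_i : \{i,j\}\in E(G)).$$
A central problem, studied since [EHH], is to determine the graphs for which $R/J_G$ is Cohen–Macaulay.

A set $S$ of vertices is a *cut set* if each vertex of $S$ has neighbours in at least two components of $G-S$. Cut sets index the minimal primes of $J_G$ [HHHKR]. If $G$ has $c$ components, then $J_G$ is unmixed if and only if $G-S$ has $|S|+c$ components for every cut set $S$ [RR, Lemma 2.5].

The graph $G$ is *accessible* if $J_G$ is unmixed and every nonempty cut set $S$ contains a vertex $s$ such that $S\setminus\{s\}$ is a cut set. Accessibility can be checked on each component.

**Conjecture** (Bolognini–Macchia–Strazzanti [BMS2, Conjecture 1.1]). *$R/J_G$ is Cohen–Macaulay if and only if $G$ is accessible.*

### Previous results

Let $G_s$ be the graph obtained from $G$ by joining all pairs of neighbours of $s$. The ideal $J_G$ is *strongly unmixed* if all components of $G$ are complete, or if $J_G$ is unmixed and $G$ has a cut vertex $s$ such that $J_{G-s}$, $J_{G_s}$ and $J_{G_s-s}$ are strongly unmixed. By [BMS2, Theorem 5.11] and [LMRR, Theorem 2],
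$$J_G\text{ strongly unmixed}\ \Rightarrow\ R/J_G\text{ Cohen–Macaulay}\ \Rightarrow\ R/J_G\text{ is }(S_2)\ \Rightarrow\ G\text{ accessible}.\tag{1}$$

The conjecture was known for:

- bipartite graphs [BMS1];
- chordal graphs and graphs with a Hamiltonian path [BMS2];
- several further families [LMRR, SS];
- graphs with at most 15 vertices, partly by computer [BMRS1].

The strongest general result, due to Bolognini, Macchia, Rinaldo and Strazzanti [BMRS2], is that accessibility implies Serre's condition $(S_2)$. Àlvarez Montaner [AM] gave a criterion for Cohen–Macaulayness in terms of poset homology over $\Bbbk$. Even independence of the characteristic has remained open; see [Wi, Section 3].

### New results

Let $\Delta_G$ be the simplicial complex with facets
$$\{y_i:i\notin S\}\cup\{x_j:j\in X\},$$
where $S$ is a cut set and $X$ consists of one vertex from each component of $G-S$. It is the Stanley–Reisner complex of the $\mathbb Z^n$-graded generic initial ideal of $J_G$; see [CDG] and [BMRS2, Lemma 2.1]. Vertex decomposability is meant in the pure sense of [PB].

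**Theorem A.** *For every graph $G$ and every field $\Bbbk$, the following are equivalent.*

1. *$G$ is accessible.*
2. *$J_G$ is strongly unmixed.*
3. *$\Delta_G$ is vertex decomposable.*
4. *$R/J_G$ is Cohen–Macaulay.*
5. *$R/J_G$ satisfies $(S_2)$.*

*In particular, the Cohen–Macaulayness of $R/J_G$ does not depend on $\Bbbk$.*

The main step is the following affirmative answer to [BMS2, Question 5.17].

**Theorem B.** *Every connected accessible graph $G$ that is not complete has a cut vertex $s$ such that $G-s$, $G_s$ and $G_s-s$ are accessible.*

Our first application concerns Frobenius splitting. A graph is *weakly closed* if it has a labelling in which, for every edge $\{i,k\}$ and every $i<j<k$, the vertex $j$ is adjacent to $i$ or to $k$. An *asteroidal triple* consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the closed neighbourhood of the third. The following facts are known.

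- Weakly closed graphs give F-pure rings in every positive characteristic (Matsuda [Ma]).
- A graph is weakly closed if and only if, for some labelling, $J_G$ is a Knutson ideal of $f=y_1f_{12}\cdots f_{n-1,n}x_n$ (Seccia [Se, Theorem 4.1]).
- F-purity implies weak closedness in characteristic $2$, and excludes asteroidal triples in every positive characteristic (LaClair–McCullough [LM]).

For Cohen–Macaulay ideals we complete this picture in all positive characteristics.

**Theorem C.** *Let $G$ be connected, let $\Bbbk$ have positive characteristic, and suppose that $R/J_G$ is Cohen–Macaulay. The following are equivalent.*

1. *$R/J_G$ is F-pure.*
2. *$G$ has no asteroidal triple.*
3. *$G$ has a Hamiltonian path.*
4. *$G$ is weakly closed.*
5. *For some labelling, $J_G$ is a Knutson ideal of $f$.*

Our second application shows that, unless $\mathrm P=\mathrm{NP}$, accessibility cannot be replaced by a criterion checkable in polynomial time.

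**Theorem D.** *For every fixed field, deciding from $G$ whether $R/J_G$ is Cohen–Macaulay is coNP-complete.*

Section 2 develops counting tools, ending with a domination lemma (Lemma 2.5). Section 3 is the core of the paper: it finds a removable vertex in each block by an extremal argument. Section 4 proves Theorems A and B, and Sections 5 and 6 prove the applications.

## 2. Marked graphs

We identify a set of vertices with the subgraph it induces, and write $c(U)$ for the number of components of $U$. Connected sets are nonempty. The set $N[X]$ consists of $X$ and its neighbours, and $N(X)=N[X]\setminus X$. Two sets are *apart* if they are disjoint and no edge joins them. A vertex is *simplicial* if its neighbours form a clique.

A *marked graph* is a connected graph $\Gamma$ with a partition $V=W\sqcup Q$ of its vertex set. In the main application, $\Gamma$ is a block of $G$ and $W$ is the set of cut vertices of $G$ in that block.

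For $U,X\subseteq V$, put
$$\rho(U)=c(U)+|U\cap Q|,$$
and let $\mathcal N_U(X)$ be the set of components of $U$ that meet $N[X]$. The function $\rho$ is additive on sets that are apart.

Call $U$ *saturated* if
$$|\mathcal N_U(w)|\ge1\ \text{ for all } w\in W\setminus U,\qquad |\mathcal N_U(q)|\ge 2\ \text{ for all } q\in Q\setminus U.$$
A *connector* of a saturated set $U$ is a vertex $q\in Q\setminus U$ adjacent to exactly two components of $U$. We say that it *joins* them.

The marked graph is *accessible* if:

- **(A1)** every saturated set $U$ has $\rho(U)=|Q|+1$, that is, $c(U)=|Q\setminus U|+1$;
- **(A2)** every disconnected saturated set has a connector.

**Lemma 2.1.** *In any marked graph, every set $U$ is contained in a saturated set $U'$ such that distinct components of $U$ lie in distinct components of $U'$. If (A1) holds, then $\rho(U)\le |Q|+1$, with equality if and only if $U$ is saturated.*

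*Proof.* If $U$ is not saturated, add a vertex that violates the definition. This merges no components and strictly increases $\rho$. Repeat until the set is saturated. ∎

Assume (A1). If $U$ is saturated and $q\in Q\setminus U$, then
$$\rho(U\cup\{q\})=\rho(U)+2-|\mathcal N_U(q)|.$$
So $U\cup\{q\}$ is saturated exactly when $q$ is a connector.

We regard an ordinary connected graph as a marked graph with $W=\varnothing$. Its saturated sets are then the complements of its cut sets, and the two definitions of accessibility agree.

*For the rest of this section, $\Gamma$ is an accessible marked graph.*

**Lemma 2.2.** *Let $K$ be a component of a saturated set $U$, and let $K'\subseteq K$. Then*
$$\rho(K')\le\rho(K)=|K\cap Q|+1.$$
*If equality holds, then $(U\setminus K)\cup K'$ is saturated.*

*Proof.* Apply Lemma 2.1 to $(U\setminus K)\cup K'$. ∎

For a saturated set $U$ and a nonempty set $\mathcal A$ of its components, put
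$$I(\mathcal A)=\{q\in Q\setminus U:\mathcal N_U(q)\subseteq\mathcal A\}.$$
Call $\mathcal A$ *tight* if $|I(\mathcal A)|=|\mathcal A|-1$. For $W=\varnothing$, Lemma 2.1 and parts (a)–(c) below are closely related to the results on strong accessibility in [BMRS2, Section 3].

**Lemma 2.3.** *Let $U$ be saturated.*

(a) *For every nonempty $\mathcal A$ we have $|I(\mathcal A)|\le|\mathcal A|-1$. If $\mathcal A$ is tight, then $U\cup I(\mathcal A)$ is saturated, and its components are $I(\mathcal A)\cup\bigcup\mathcal A$ and the components of $U$ not in $\mathcal A$.*

(b) *$\mathcal N_U(X)$ is tight for every connected set $X$.*

(c) *If $\mathcal A$ is tight and $|\mathcal A|\ge2$, then $I(\mathcal A)$ contains a connector of $U$.*

(d) *Distinct vertices $q,q'\in Q\setminus U$ satisfy $\mathcal N_U(q)\ne\mathcal N_U(q')$.*

*Proof.* (a) The components not in $\mathcal A$ remain components of $U\cup I(\mathcal A)$. Hence
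$$\rho(U\cup I(\mathcal A))=\rho(U)-|\mathcal A|+c\Big(I(\mathcal A)\cup\bigcup\mathcal A\Big)+|I(\mathcal A)|.$$
All the claims follow from Lemma 2.1.

(b) The set $\mathcal A=\mathcal N_U(X)$ is nonempty, and $(X\cap Q)\setminus U\subseteq I(\mathcal A)$. In $U'=U\cup X\cup I(\mathcal A)$, the members of $\mathcal A$ and the added vertices form one component. The other components are unchanged.

A vertex of $Q\setminus U'$ is adjacent to at least two components of $U$, not all in $\mathcal A$. It is therefore adjacent to at least two components of $U'$. Thus $U'$ is saturated, and $\rho(U')=\rho(U)$ says that $\mathcal A$ is tight.

(c) Starting from $U$, add connectors one at a time until all of $Q$ has been added. This is possible by (A1) and (A2). Let $q$ be the first vertex of $I(\mathcal A)$ to be added, and let $U'$ be the saturated set just before this step.

Suppose that a component $K$ of $U'$ contains two members of $\mathcal A$. Let $\mathcal K$ be the set of components of $U$ contained in $K$. Then $K\setminus U\subseteq I(\mathcal K)\setminus I(\mathcal A)$. Lemma 2.2, applied to $U\cap K\subseteq K$, gives $|K\setminus U|\ge|\mathcal K|-1$. Therefore
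$$|I(\mathcal A\cup\mathcal K)|\ge|\mathcal A|+|\mathcal K|-2\ge|\mathcal A\cup\mathcal K|,$$
contrary to (a).

So the members of $\mathcal A$ lie in distinct components of $U'$. It follows that $|\mathcal N_U(q)|\le|\mathcal N_{U'}(q)|=2$.

(d) Choose a counterexample $(U,q,q')$ for which $\mathcal A=\mathcal N_U(q)=\mathcal N_U(q')$ has the fewest members. By (a), $|\mathcal A|\ge3$. By (b) and (c), there is a connector $t\in I(\mathcal A)$, necessarily different from $q$ and $q'$. Adding $t$ merges two members of $\mathcal A$, so $(U\cup\{t\},q,q')$ is a smaller counterexample. ∎

**Lemma 2.4.** *Let $A_1,A_2$ be connected sets that are apart. There is a set $T\subseteq N(A_1)$ such that $V\setminus T$ is saturated and has distinct components $D_1\supseteq A_1$ and $D_2\supseteq A_2$ joined by a connector.*

*Proof.* Let $D_2$ be the component of $V\setminus N[A_1]$ containing $A_2$, and put $T=N(D_2)\subseteq N(A_1)$. Let $D_1$ be the component of $V\setminus T$ containing $A_1$. Every vertex of $T$ is adjacent to both $D_1$ and $D_2$. Hence $V\setminus T$ is saturated, and the connector supplied by (A2) joins $D_1$ and $D_2$. ∎

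**Lemma 2.5 (Domination).** *Let $u$ be a connector of a saturated set $U$, joining the components $A_1$ and $A_2$. If a connected set $X$ contains $A_1$ and meets $A_2$, then $N[u]\subseteq N[X]$.*

*Proof.* Take $T,D_1,D_2$ as in Lemma 2.4, with a connector $u'$ joining $D_1$ and $D_2$. Since $T\subseteq N(A_1)$, we have $U\subseteq V\setminus T$. Also $u\in T$.

By Lemma 2.2, $\rho(U\cap D_i)\le\rho(D_i)$. Hence $\rho(U\cup D_1\cup D_2)\ge\rho(U)$, and $U\cup D_1\cup D_2$ is saturated. Both $u$ and $u'$ are connectors of this set joining $D_1$ and $D_2$. By Lemma 2.3(d), $u=u'$. Consequently
$$N[D_1\cup D_2\cup\{u\}]\subseteq D_1\cup D_2\cup T.\tag{2}$$

Clearly $u\in N[X]$. Suppose that a neighbour $z$ of $u$ lies outside $N[X]$. By Lemma 2.1, there is a saturated set $U'$ containing $X$ and $z$ in different components. Then $u\notin U'$.

Let $K$ be the component of $U'$ containing $X$. It meets both $D_1$ and $D_2$. It also contains $U'\cap T$, because $T\subseteq N(A_1)$.

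Put $k_i=c(U'\cap D_i)$. Besides $K$, at most $(k_1-1)+(k_2-1)$ components of $U'$ meet $D_1\cup D_2\cup T$. By (2), the set $U''=U'\cup D_1\cup D_2\cup\{u\}$ therefore satisfies
$$c(U'')\ge c(U')-(k_1+k_2-2).$$
On the other hand, Lemma 2.2 gives $|(D_i\cap Q)\setminus U'|\ge k_i-1$. Counting $u$ as well, we get
$$|U''\cap Q|\ge|U'\cap Q|+(k_1+k_2-2)+1.$$
Thus $\rho(U'')>\rho(U')=|Q|+1$, contrary to Lemma 2.1. ∎

## 3. A removable vertex in each block

Let $\Gamma$ be an accessible marked graph and let $s\in W$. An *obstruction at $s$* is a saturated set $U$ such that:

- $\{s\}$ is a component of $U$;
- each neighbour of $s$ in $W$ is adjacent to at least two components of $U$;
- each neighbour of $s$ in $Q$ is adjacent to at least three components of $U$.

In other words, the saturation conditions still hold when the component $\{s\}$ is not counted.

**Theorem 3.1.** *Let $\Gamma$ be an accessible marked graph with at least two vertices, with no cut vertex, and with $W\neq\varnothing$. Then some vertex of $W$ has no obstruction.*

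We will use the following observation twice.

**Lemma 3.2.** *Let $U$ be an obstruction at $s$, and let $K\ni s$ be a component of some saturated set. If $N(K)\cap U=\varnothing$ and $|K\cap Q|\le1$, then $K=\{s\}$.*

*Proof.* Every neighbour in $U$ of a vertex of $K$ lies in $K$.

Suppose that $K\cap Q=\{q\}$. By Lemma 2.2, every subset of $K$ has $\rho\le2$. Applied to $\{s,q\}$, this shows that $q$ is adjacent to $s$. But then $c(U\cap K)\ge3$, a contradiction.

So $K\subseteq W$, and every subset of $K$ has $\rho\le1$. A neighbour of $s$ in $K$ would give $c(U\cap K)\ge2$. Hence $K=\{s\}$. ∎

*Proof of Theorem 3.1.* Suppose that every vertex of $W$ has an obstruction. An obstruction is disconnected, so $\Gamma$ is not complete.

**Step 1.** *There is a vertex $v$ such that $C=V\setminus N[v]$ is connected, $C\cup\{v\}$ is saturated, and $S=N(v)$ contains exactly one vertex $p$ of $Q$ and at least one vertex of $W$.*

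We begin with a standard extremal choice from the theory of minimal separators (compare [BB]). Choose a connected set $C$ that is maximal subject to $N[C]\ne V$. Put
$$S=N(C),\qquad M=V\setminus N[C].$$
By maximality, every vertex of $S$ is adjacent to every vertex of $M$. Thus every vertex of $S$ is adjacent to all components of the disconnected set $C\cup M$, which is therefore saturated.

By (A2), $C\cup M$ has exactly two components, so $M$ is connected. By (A1), $S\cap Q$ consists of one vertex $p$. Since $\Gamma$ has no cut vertex, $S\cap W\ne\varnothing$.

Let $U$ be an obstruction at a vertex of $S\cap W$. It is disjoint from $M$, and all vertices of $M$ have the same neighbours in $U$, namely $U\cap S$. By Lemma 2.3(d), $|M\cap Q|\le1$.

If $M$ contains a vertex $m\in W$, then an obstruction at $m$ is disjoint from $S=N(M)$, and Lemma 3.2 gives $M=\{m\}$. Otherwise $M\subseteq Q$. In both cases $M$ consists of a single vertex $v$, as required.

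**Step 2.** *If two connected sets are apart and both meet $S$, then one of them is contained in $S$.*

Suppose not. By Lemma 2.4, the two sets lie in distinct components $D_1,D_2$ of a saturated set $U$, joined by a connector $u$. Both components meet $S$, so $v\notin U$. Both sets
$$C_i=D_i\cap C=D_i\setminus S$$
are nonempty.

The vertex $p$ is a connector of $C\cup\{v\}$, joining $\{v\}$ and $C$. Lemma 2.5 gives $N[p]\subseteq N[\{v\}\cup D_2]$, so $p$ has no neighbour in $C_1$. If $p\in D_1$, then $C_1\cup\{p\}$ is a disconnected subset of $D_1$ containing $D_1\cap Q$. This contradicts Lemma 2.2. Hence $p\notin D_1$, and by symmetry $p\notin D_2$.

It follows that $D_i\cap Q\subseteq C_i$. By Lemma 2.2, each $C_i$ is connected, and replacing $D_1,D_2$ by $C_1,C_2$ gives a saturated set $U'$. The vertex $u$ is a connector of $U'$ joining $C_1$ and $C_2$, since it can be adjacent to no other component.

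The set $\mathcal B=\mathcal N_{U'}(v)$ contains neither $C_1$ nor $C_2$. Choose $d_i\in D_i\cap S$. Since $U'$ is saturated, $\mathcal N_{U'}(d_i)=\{C_i\}$. By Lemma 2.3(b), the sets
$$\mathcal B,\qquad \mathcal B\cup\{C_i\}=\mathcal N_{U'}(\{v,d_i\})\quad(i=1,2)$$
are tight. So there are vertices $q_i\in I(\mathcal B\cup\{C_i\})\setminus I(\mathcal B)$.

The vertices $q_1,q_2,u$ are distinct, as their adjacencies to $C_1$ and $C_2$ differ. Therefore
$$|I(\mathcal B\cup\{C_1,C_2\})|\ge(|\mathcal B|-1)+3,$$
contrary to Lemma 2.3(a).

**Step 3.** *Choice of $s$.*

Put
$$S^*=\begin{cases}S\cap N(p)&\text{if this set is nonempty,}\\ S\setminus\{p\}&\text{otherwise.}\end{cases}$$
This is a nonempty subset of $W$. Choose $s\in S^*$ of maximum degree in $\Gamma$, and let $U$ be an obstruction at $s$. We will find a vertex of $S^*$ of larger degree.

The set $\mathcal N_U(v)$ is tight, and it contains $\{s\}$ and at least one other component. Applying Lemma 2.3(a) to its members other than $\{s\}$ shows that some vertex of $I(\mathcal N_U(v))$ is adjacent to $s$. Among these vertices choose $u$ with $|\mathcal N_U(u)|$ minimum, and put
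$$\mathcal A=\mathcal N_U(u)\setminus\{\{s\}\}.$$
Since $U$ is an obstruction, $|\mathcal A|\ge2$.

By minimality and Lemma 2.3(d), $u$ is the only vertex of $I(\mathcal N_U(u))$ adjacent to $s$. As $\mathcal N_U(u)$ is tight, so is $\mathcal A$. By Lemma 2.3(c), some connector $t$ of $U$ joins two components $A_1,A_2\in\mathcal A$. Put
$$Z=A_1\cup\{t\}\cup A_2,$$
and choose neighbours $a_i\in A_i$ of $u$. The set $Z$ is connected and apart from $\{s\}$. In particular, $t\ne u$.

By Lemma 2.3(a), $u$ is a connector of $U\cup I(\mathcal A)$, joining $\{s\}$ to a component that contains $Z$. Lemma 2.5 gives
$$N[u]\subseteq N[X]\quad\text{for every connected set }X\ni s\text{ that meets }Z.\tag{3}$$
Applied to $t$, the same lemma gives
$$N[t]\subseteq N[A_1\cup\{u\}\cup A_2].\tag{4}$$
Let $E$ be the component of $V\setminus N[Z]$ containing $s$.

**Step 4.** *Every vertex $y\in N(E)$ is adjacent to both $a_1$ and $a_2$.*

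We have $y\in N(Z)$. Suppose first that $y$ has a neighbour $z\in A_1$. By (3), $a_2\in N[E\cup\{y,z\}]$. Since $a_2\notin N[E]\cup N[z]$, the vertex $y$ is adjacent to $a_2$. Symmetrically, if $y$ has a neighbour in $A_2$, then it is adjacent to $a_1$. Together these prove the claim whenever $y$ has a neighbour in $A_1\cup A_2$.

In the remaining case, $y$ is adjacent to $t$, and the connected sets $E\cup\{y\}$, $A_1$, $A_2$ are pairwise apart. By Lemma 2.1, they lie in three distinct components of a saturated set $U'$. Both $u$ and $t$ are adjacent to all three sets, so $u,t\notin U'$.

By (3) with $X=E\cup\{y,t\}$, every further component of $U'$ adjacent to $u$ is adjacent to $t$. By (4), every further component adjacent to $t$ is adjacent to $u$. Thus $\mathcal N_{U'}(u)=\mathcal N_{U'}(t)$, contrary to Lemma 2.3(d). So this case does not occur.

**Step 5.** *The contradiction.*

The vertex $v$ is adjacent to $s$. It is also adjacent to $A_1$, because $\mathcal A\subseteq\mathcal N_U(v)$. Hence $v\in N(E)$, and Step 4 gives $a_1,a_2\in S$.

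We claim that $Z\not\subseteq S$. Otherwise $t=p$, and $p$ has a neighbour in $A_1\subseteq S$. Then $S^*=S\cap N(p)$, so $s$ is adjacent to $p=t$. This is impossible, since $Z$ and $\{s\}$ are apart.

The connected sets $Z$ and $E$ are apart and both meet $S$. By Step 2, $E\subseteq S$, and so $|E\cap Q|\le1$.

By Step 4, every vertex of $N(E)$ is adjacent to the distinct components $A_1,A_2$ of $U$. Hence $N(E)\cap U=\varnothing$. Moreover, $V\setminus N(E)$ is saturated, since every vertex of $N(E)$ is adjacent to the component $E$ and to the component containing $Z$. Lemma 3.2 now gives $E=\{s\}$. By Step 4 again,
$$N(s)\subseteq N(a_1)\cap N(a_2).\tag{5}$$

Choose $i$ with $a_i\ne p$. Then $a_i\in S\setminus\{p\}$. If $s$ is adjacent to $p$, then so is $a_i$, by (5). Thus $a_i\in S^*$ in both cases of the definition of $S^*$.

Finally, $a_i$ has a neighbour in $Z$, whereas $s$ has none. By (5), $\deg a_i>\deg s$. This contradicts the choice of $s$. ∎

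## 4. Proofs of Theorems A and B

The passage from blocks to arbitrary graphs follows ideas of [BMS2, Sections 5 and 6], [LMRR], [SS] and [BMRS1, Section 3]. We include the proofs.

**Lemma 4.1.** *Let $G$ be connected, let $\Gamma$ be a connected induced subgraph, and let $W\subseteq V(\Gamma)$. Suppose that $V(G)\setminus V(\Gamma)$ is the disjoint union of sets $H_w$ for $w\in W$, where $H_w$ is a component of $G-w$. Mark $\Gamma$ by $W$.*

*If $G$ is accessible, then so is the marked graph $\Gamma$. The converse holds if every $H_w$ is a single vertex.*

*Proof.* For $U\subseteq V(\Gamma)$, put $\widehat U=U\cup\bigcup_wH_w$. Then $U$ is saturated in the marked graph if and only if $\widehat U$ is saturated in $G$. Also
$$c(\widehat U)=c(U)+|W\setminus U|.$$
So the equality in (A1) holds for $U$ if and only if it holds for $\widehat U$.

Let $G$ be accessible and let $U$ be saturated and disconnected. Choose $q\in Q\setminus U$. By Lemma 2.3(b) and (c), $\widehat U$ has a connector $t$ with $\mathcal N_{\widehat U}(t)\subseteq\mathcal N_{\widehat U}(q)$. If $t\in W$, then the component $H_t$ is adjacent to $t$ but not to $q$, which is impossible. Hence $t$ is a connector of $U$.

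Conversely, suppose that the marked graph is accessible and that each $H_w$ is a single vertex. These vertices are leaves, so every saturated set of $G$ has the form $\widehat U$. If $U$ is disconnected, a connector of $U$ is a connector of $\widehat U$. If $U$ is connected and $\widehat U$ is not, any vertex of $W\setminus U$ is a connector of $\widehat U$. ∎

Now let $G$ be connected and accessible. By deleting vertices from a cut set one at a time, we see that every nonempty cut set contains a cut vertex. In particular, by Lemma 2.4, $G$ has a cut vertex unless it is complete.

For each cut vertex $s$, the graph $G-s$ has exactly two components, which we call the *sides* of $s$. Say that $s$ is *good on* a side $H$ if every saturated set of the ordinary graph $H$ contains a neighbour of $s$.

**Lemma 4.2.** *Let $s$ be a cut vertex of a connected accessible graph $G$, with sides $H$ and $H'$.*

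(a) *If $s$ has two nonadjacent neighbours in $H'$, then $s$ is good on $H$.*

(b) *If $s$ is good on $H$, then $H$, $G_s$ and $G_s-s$ are accessible.*

*Proof.* (a) Suppose that a saturated set $U$ of $H$ contains no neighbour of $s$. By Lemma 2.1, some saturated set $U'$ of $H'$ contains neighbours of $s$ in two different components.

Both $U\cup U'$ and $U\cup\{s\}\cup H'$ are saturated in $G$. Hence $\rho(U')=\rho(H'\cup\{s\})=|H'|+2$. But $H'$ is a component of the saturated set $V(G)\setminus\{s\}$, so Lemma 2.2 gives $\rho(U')\le|H'|+1$, a contradiction.

(b) Let $U$ be saturated in $H$. It contains a neighbour of $s$, so $U\cup H'$ is saturated in $G$. This gives (A1) for $H$.

If $q\in H\setminus U$, then by Lemma 2.3(b) and (c), $U\cup H'$ has a connector joining two components adjacent to $q$. This connector is not $s$, since $q$ is not adjacent to $H'$. It is therefore a connector of $U$ in $H$. So $H$ is accessible.

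The vertex $s$ is simplicial in $G_s$, so it lies in every saturated set of $G_s$. A set containing $s$ has the same components in $G$ and in $G_s$, and each outside vertex is adjacent to the same components in both graphs. Hence $G_s$ is accessible.

Finally, let $U$ be saturated in $G_s-s$. It contains a neighbour of $s$, since otherwise $U\cap H$ would be a saturated set of $H$ containing none. Thus $U\cup\{s\}$ is saturated in $G_s$, with the same complement, the same number of components and the same connectors as $U$. So $G_s-s$ is accessible. ∎

*Proof of Theorem B.* Let $\Gamma$ be a block of $G$, and let $W\ne\varnothing$ be the set of cut vertices of $G$ in $\Gamma$. For $w\in W$, let $H_w$ be the side of $w$ disjoint from $\Gamma$, and let $H_w^*$ be the other side. We claim that some $w\in W$ is good on $H_w^*$.

By Lemma 4.2(a), we may assume that $N(w)\cap H_w$ is a clique for every $w\in W$. By Lemma 4.1 and Theorem 3.1, some $s\in W$ has no obstruction in the marked graph $\Gamma$.

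Suppose that a saturated set $U$ of $H_s^*$ contains no neighbour of $s$, and put $U_0=U\cap V(\Gamma)$.

- A vertex of $Q\setminus U$ has all its neighbours in $\Gamma$. It is therefore adjacent to at least two components of $U_0$.
- A vertex $w\in W\setminus(U\cup\{s\})$ is adjacent to at least two components of $U$, and at most one of these lies in $H_w$. So $w$ has a neighbour in $U_0$.

Hence $U_0\cup\{s\}$ is an obstruction at $s$. This contradiction proves the claim.

For each block, choose a cut vertex as in the claim. Every cut vertex lies in exactly two blocks, so the block–cut tree shows that there is one more block than there are cut vertices. Some cut vertex $s$ is therefore chosen by both of its blocks. It is good on both sides, and Lemma 4.2(b) completes the proof. ∎

*Proof of Theorem A.* The implications 2 ⇒ 4 ⇒ 5 ⇒ 1 are those in (1). A vertex decomposable complex is Cohen–Macaulay over every field, and Cohen–Macaulayness passes from an initial ideal to the ideal. After extending $\Bbbk$ to an infinite field, this gives 3 ⇒ 4.

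We prove 1 ⇒ 2 and 1 ⇒ 3 by induction on the number of nonsimplicial vertices. If there are none, all components of $G$ are complete. Then $J_G$ is strongly unmixed by definition. The complex $\Delta_G$ is a join of a simplex and zero-dimensional complexes, so it is vertex decomposable.

Otherwise, apply Theorem B to a component that is not complete. We obtain a cut vertex $s$ such that $G-s$, $G_s$ and $G_s-s$ are accessible. Simplicial vertices of $G$ remain simplicial in these graphs, while $s$ is deleted or becomes simplicial. The induction hypothesis therefore applies to all three. In particular, $J_G$ is strongly unmixed.

Recall that a pure complex is vertex decomposable if it is a simplex, or if the link and the deletion of some vertex are vertex decomposable. Links in a vertex decomposable complex are vertex decomposable [PB].

By Lemma 2.1, the set $\{x_j:j\in X\}\cup\{y_i:i\in Y\}$ is a face of $\Delta_G$ exactly when the vertices of $X$ lie in distinct components of $X\cup Y$. Let $\Delta'$ be the deletion of $x_s$ from $\Delta_G$. The description of faces gives
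$$\operatorname{lk}_{\Delta_G}(x_s)=\operatorname{lk}_{\Delta_{G_s}}(x_s),\qquad \operatorname{del}_{\Delta'}(y_s)=\Delta_{G-s},\qquad \operatorname{lk}_{\Delta'}(y_s)=\Delta_{G_s-s}.$$
These three complexes are vertex decomposable by induction.

Let $G$ have $c$ components. All facets of $\Delta_G$ and $\Delta_{G-s}$ have $n+c$ vertices, and all facets of $\Delta_{G_s-s}$ have $n+c-1$. Hence $\Delta'$ is pure of the same dimension as $\Delta_G$. Decomposing at $y_s$ shows that $\Delta'$ is vertex decomposable. Decomposing at $x_s$ then shows the same for $\Delta_G$. ∎

## 5. F-purity and Knutson ideals

We first record an observation; compare [LM, Corollary 10.4]. Suppose that an accessible graph has a Hamiltonian path $z_1,\dots,z_m$. Deleting a cut set $S$ leaves $|S|+1$ components of the graph, but at most $|S|+1$ pieces of the path. So $S$ avoids $z_1$ and $z_m$, and the components are intervals of the path. By Lemma 2.1 we obtain:

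**(H)** *The vertices $z_1$ and $z_m$ are simplicial. If $i<j<k$ and $z_i$ is adjacent to $z_k$, then $z_j$ is adjacent to $z_i$ or $z_k$.*

*Proof of Theorem C.* The graph $G$ is accessible. The implication 1 ⇒ 2 is [LM, Theorem B], 3 ⇒ 4 follows from (H), 4 ⇔ 5 is [Se, Theorem 4.1], and 4 ⇒ 1 is Matsuda's theorem [Ma].

It remains to show that a connected accessible graph $G$ with no asteroidal triple has a Hamiltonian path. We use induction on the number of vertices, and may assume that $G$ is not complete. Induced subgraphs of $G$ have no asteroidal triple.

Suppose that both sides $H_1,H_2$ of a cut vertex $s$ have at least two vertices. Let $G_i$ be induced by $H_i$, the vertex $s$, and one neighbour of $s$ on the other side. By the two parts of Lemma 4.1, $G_i$ is accessible. By induction it has a Hamiltonian path, which must have the added leaf as an end. So each $H_i\cup\{s\}$ has a Hamiltonian path ending at $s$, and we concatenate the two paths.

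We may thus assume that every cut vertex has a leaf as one of its sides. There are then at most two cut vertices, because the leaves of three cut vertices would form an asteroidal triple.

Take $s$ as in Theorem B, with leaf $\ell$ and other side $H$. By induction, $H$ has a Hamiltonian path $z_1,\dots,z_m$. If one of its ends is adjacent to $s$, we are done. Assume that neither is.

Each end is nonadjacent to $\ell$. By Lemma 2.4, its neighbourhood in $G$ contains a nonempty cut set, and hence a cut vertex. So there is a second cut vertex $s'$, adjacent to both ends. Its leaf $\ell'$ must be an end of the path. We may assume that $z_1=\ell'$ and $z_2=s'$, and then $m\ge3$.

By (H), each $z_j$ with $2<j<m$ is adjacent to $s'$ or to $z_m$. Since $z_m$ is simplicial in $H$ and adjacent to $s'$, it follows that $s'$ is adjacent to all of $z_3,\dots,z_m$.

The other side of $s'$ is $H'=\{\ell,s,z_3,\dots,z_m\}$. No subset of the edge $\{\ell,s\}$ is saturated in $H'$, so $s'$ is good on $H'$. By Lemma 4.2(b) and induction, $H'$ has a Hamiltonian path. This path starts with $\ell,s$ and ends at some $z_j$ with $j\ge3$. Appending $s',\ell'$ gives a Hamiltonian path of $G$. ∎

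## 6. Complexity

*Proof of Theorem D.* By Theorem A, if $R/J_G$ is not Cohen–Macaulay, then some cut set violates the definition of accessibility. Such a violation can be checked in polynomial time, so the problem is in coNP.

For hardness we reduce from unsatisfiability, in the spirit of the reduction for well-covered graphs in [CS]. Given a CNF formula in variables $\xi_1,\dots,\xi_r$ with $r\ge1$, build a marked graph $\Gamma$ as follows.

- For each $i$, take a $4$-cycle $a_i,a_i',b_i,b_i'$ and a vertex $t_i$ adjacent to these four vertices. Call this five-element set $D_i$. Add a vertex $k_i$ adjacent to all of $D_i$.
- For each clause add a vertex $e_j$. Join it to $a_i,b_i$ if the clause contains $\xi_i$, and to $a_i',b_i'$ if it contains $\neg\xi_i$.
- Make the set $L$ of all vertices $k_i$ and $e_j$ a clique.
- Let $Q=\{t_i,k_i:1\le i\le r\}$, and let $W$ consist of the remaining vertices.

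Let $U$ be saturated. For each $i$, one of three cases holds.

1. $t_i\notin U$. Since $t_i$ is adjacent to two components, $k_i\notin U$, and $U\cap D_i$ is $\{a_i,b_i\}$ or $\{a_i',b_i'\}$. These two vertices have the same neighbours and lie in different components, so both are isolated in $U$. The vertex $t_i$ is a connector.
2. $t_i\in U$ and $k_i\notin U$. Since $k_i$ is adjacent to two components, $U\cap L\ne\varnothing$ and $U\cap D_i$ is a component of $U$. The vertex $k_i$ is a connector.
3. $t_i,k_i\in U$. Then $U\cap D_i$ lies in the component containing $U\cap L$.

Suppose that $U\cap L\neq\varnothing$. Count $1$ for the component meeting $L$. Each index $i$ contributes a further $2$ to $\rho(U)$, so $\rho(U)=2r+1=|Q|+1$. If $U$ is disconnected, then case 1 or case 2 occurs, and $U$ has a connector.

Suppose that $U\cap L=\varnothing$. Then case 1 holds for every $i$. Declare $\xi_i$ true when $U\cap D_i=\{a_i,b_i\}$. Every $e_j$ has a neighbour in $U$, so this assignment satisfies the formula. Conversely, a satisfying assignment gives a saturated set of this form, and this set has $\rho=2r$.

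Thus the marked graph $\Gamma$ is accessible if and only if the formula is unsatisfiable. Attach a leaf to each vertex of $W$ to obtain a graph $G$. By Lemma 4.1 and Theorem A, $R/J_G$ is Cohen–Macaulay if and only if the formula is unsatisfiable. ∎
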